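\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\times}

\begin{document}

\title[Loops of two component link maps]
{Double points classify loops of two component link maps, up to a full rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fundamental group of the space of link maps of two circles in $S^3$ and in $\R^3$. A loop of link maps in $S^3$ whose double points cancel algebraically is null homotopic, with one exception: the full rotation of a link with odd linking number.
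\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be oriented circles and let $M$ be $S^3$ or $\R^3$. A {\em link map} is a continuous map
$$
L\colon P\amalg Q\to M
$$
for which $L(P)$ and $L(Q)$ are disjoint. Paths of link maps are the link homotopies of Milnor \cite{Mi}, who showed in 1954 that for two components the linking number is a complete invariant. So the space $\LL_\ell(M)$ of link maps with linking number $\ell$ is path connected. We answer the next question about this space: in how many different ways can one link be deformed into another?

The known invariant of a link homotopy counts its double points. Along a generic loop in $\LL_\ell(M)$, a component passes through itself finitely many times. Each such crossing change has a sign $\e$, and it cuts the component into two lobes, which link the other component $a$ and $\ell-a$ times. Let $A_\ell$ be the abelian group with generators $[a]$, $a\in\Z$, and relations $[a]=[\ell-a]$ and $[0]=0$. Summing $\e[a]$ over the crossing changes of $P$, and separately of $Q$, gives a pair $\sigma=(\sigma_P,\sigma_Q)$. It lies in the group
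$$
\Lambda_\ell:=\{(x,y)\in A_\ell\oplus A_\ell \mid \lambda(x)+\lambda(y)=0\},
\qquad\text{where } \lambda[a]:=a(\ell-a),
$$
which is free abelian of countably infinite rank.

\begin{thm}\label{sphere}
If $\ell$ is even, then $\sigma\colon\pi_1\LL_\ell(S^3)\to\Lambda_\ell$ is an isomorphism. If $\ell$ is odd, then
$$
\pi_1\LL_\ell(S^3)\cong\Lambda_\ell\x\Z/2 .
$$
Here $\sigma$ is the projection to the first factor, and the second factor is generated by rotating a link through the angle $2\pi$ about an axis.
\end{thm}

In particular, every loop of smoothly embedded two component links in $S^3$ with even linking number contracts through link maps, whatever the link type. For odd linking number there are exactly two classes of such loops.

The invariant $\sigma$ goes back to Kirk's invariant of link maps $S^2\amalg S^2\to S^4$ \cite{Ki}. Koschorke adapted that invariant to homotopies of string links, and Kirk and Livingston \cite{KL} to homotopies of closed links. The image of $\sigma$ was described in \cite{KL}, and a proof was supplied by Melikhov \cite{Me}, whose paper also reviews this history. The new part of Theorem~\ref{sphere} is the kernel, which as far as we know had not been determined for any $\ell$.

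In dimension four, the injectivity of Kirk's invariant was open for thirty years until Schneiderman and Teichner proved it \cite{ST}. Our result is an analogue of theirs in which the time coordinate has to be preserved. This is a real restriction: there are loops of string link maps which are essential, but whose tracks become trivial under homotopies that do not preserve time \cite[Example 3.3]{Me}. The stable range description of spaces of link maps by Goodwillie and Munson \cite{GM} does not apply either, since its range is empty for circles in $3$--space.

In $\R^3$ one has in addition the {\em Gauss map}
$$
\gamma\colon\LL_\ell(\R^3)\to\Map_\ell(P\x Q,S^2),\qquad
\gamma(L)(p,q)=\frac{L(p)-L(q)}{|L(p)-L(q)|},
$$
with values in the space of maps of degree $\ell$. Let $N_\ell$ be the integral Heisenberg group with its center reduced modulo $\ell$:
$$
N_\ell:=\langle\alpha,\beta\mid [\alpha,\beta]\text{ is central},\ [\alpha,\beta]^\ell=1\rangle .
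$$

\begin{thm}\label{space}
A loop in $\LL_\ell(\R^3)$ is null homotopic if and only if $\gamma_*$ and $\sigma$ both vanish on it. Moreover,
$$
\pi_1\LL_\ell(\R^3)\cong
\begin{cases}
N_\ell\x\Lambda_\ell & \text{for even }\ell,\\
N_\ell\x\Z/2\x\Lambda_\ell & \text{for odd }\ell.
\end{cases}
$$
\end{thm}

The proof goes as follows. Suppose that the Gauss map of a loop is null homotopic. In Section~\ref{sec:diagrams} we try to turn this null homotopy into a disk of link maps, one coordinate at a time. Two coordinates can always be handled, and we obtain a disk of planar diagrams. The third coordinate has to realize the over- and undercrossings of these diagrams. This fails at finitely many parameters, where four strands pass through one point of the plane and lie above each other in cyclic order. Hence the kernel of $\gamma_*$ is normally generated by small loops around such diagrams. In Section~\ref{sec:weaves} we show that these loops are central and depend on three linking numbers only. In Section~\ref{sec:kernel} a fifth strand and two rotations give enough relations among them to prove that $\sigma$ is injective on the kernel. Both theorems are deduced in Section~\ref{sec:proofs}.

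Treating one coordinate at a time is in the spirit of the Gromov--Eliashberg removal of singularities \cite[Section 2.1]{Gr}. Cyclic crossing information is the familiar obstruction to lifting a projection to an embedding, compare \cite{Gi}. The use of strata of a discriminant follows Vassiliev \cite{V}.

\section{Crossing changes and Gauss maps}\label{sec:facts}

This section gathers the background that we need. A crossing change has sign $\e=+1$ if it leads from a negative to a positive crossing. In a generic two-parameter family of smooth link maps, the double points of $P$ form an oriented $1$--manifold along which $[a]$ is constant. Its ends in the interior of the parameter space are cusps, where one lobe shrinks to a point and so $[a]=0$. Therefore $\sigma$ is a well defined homomorphism on $\pi_1\LL_\ell(M)$, and it depends only on the free homotopy class of a loop.

The generalized Sato--Levine invariant is an integer invariant of two component links which jumps by $\e\,a(\ell-a)$ at a crossing change of either component, see \cite{KL} or \cite[Section 3.4]{Me}. Its total jump along a loop is zero, so $\sigma$ takes values in $\Lambda_\ell$. Put
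$$
\delta_a:=[a+1]-2[a]+[a-1]\in A_\ell .
$$
Then $\delta_a=\delta_{\ell-a}$ and $\lambda(\delta_a)=-2$.

\begin{lem}\label{basis}
The elements $\delta_a$ with $a\ge\ell/2$ form a basis of the subgroup $\{x\in A_\ell\mid\lambda(x)\text{ is even}\}$. For odd $\ell$ this subgroup is all of $A_\ell$.
\end{lem}

\begin{proof}
First impose only the relations $[a]=[\ell-a]$. The resulting group has the basis $[a]$, $a\ge\ell/2$, and the highest term of $\delta_a$ is a positive multiple of $[a+1]$. So the $\delta_a$ with $a\ge \ell/2$ are independent there. Each has coefficient sum zero, so they remain independent after setting $[0]=0$.

Modulo all $\delta_a$ we have $[a]=a[1]$, and the remaining relations say that $(\ell-2a)[1]=0$ for all $a$. So the quotient is cyclic of order $\gcd(\ell,2)$, generated by $[1]$. The claim follows since $\lambda[1]=\ell-1$.
\end{proof}

Suppose that a ball $D$ meets each component of a link $L$ in one arc. A loop based at $L$ is {\em supported in $D$} if it moves only these two arcs and keeps them inside $D$. The Whitehead string link can be undone by one crossing change of either strand. Doing one of these backwards and then the other gives the loop of Fenn and Rolfsen \cite{FR}, see \cite[Example 3.1]{Me}. Inserting it into such a ball, we get a loop $\omega$ in $\LL_\ell(\R^3)$ with
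\begin{equation}\label{whitehead}
\sigma(\omega)=\pm([1],-[1]).
\end{equation}

\begin{lem}\label{tangles}
Let $T$ and $T'$ be tangles of arcs in a $3$--ball with the same end points, and let each arc be colored $P$ or $Q$. Suppose that in a generic homotopy from $T$ to $T'$, every $P$--arc crosses every $Q$--arc algebraically zero times. Then $T$ and $T'$ are joined by a homotopy, fixed at the end points, in which arcs of different colors stay disjoint.
\end{lem}

\begin{proof}
A homeomorphism of the ball turns $T$ and $T'$ into string links. Strands of different colors have the same linking numbers in both. After crossing changes between strands of the same color, all linking numbers agree. By a theorem of Naik and Stanford \cite[Theorem C]{NS}, string links with the same pairwise linking numbers are related by isotopies and delta moves. Two of the three strands in a delta move have the same color. The move can be carried out by changing the crossing between these two, performing a third Reidemeister move, and changing the crossing back.
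\end{proof}

Finally we need the group $H_\ell:=\pi_1\Map_\ell(P\x Q,S^2)$. It was computed by Larmore and Thomas \cite{LT}, see also \cite[Theorem 1.4 and Proposition 1.5]{Ka}. There is a central extension
\begin{equation}\label{heis}
1\to\langle t\rangle\to H_\ell\to\Z^2\to1 .
\end{equation}
The map to $\Z^2$ records the degrees of a loop on the tori $S^1\x P\x\{q\}$ and $S^1\x\{p\}\x Q$. The element $t$ comes from a generator of $\pi_1(\Omega^2_\ell S^2)\cong\pi_3(S^2)$. It has order $2|\ell|$, or infinite order if $\ell=0$. Two elements which map to a basis of $\Z^2$ have commutator $t^{\pm2}$.

\section{Diagrams and cycles}\label{sec:diagrams}

Until Section~\ref{sec:proofs} all link maps take values in $\R^3$. We write
$$
G:=\pi_1\LL_\ell(\R^3),\qquad K:=\Ker(\gamma_*\colon G\to H_\ell).
$$
Call a function on $P\x Q$ {\em split} if it has the form $h(p)-h(q)$ for some function $h$ on $P\amalg Q$. For $0\le k\le3$, let $\GG_k$ be the space of $C^2$ maps
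$$
u=(u_1,u_2,u_3)\colon P\x Q\to\R^3-\{0\}
$$
of degree $\ell$ whose first $k$ coordinates are split. It is an open subset of a Banach space. The elements of $\GG_3$ are the maps $L(p)-L(q)$, where $L$ is a $C^2$ link map, unique up to translation. By smooth approximation we may therefore replace $\gamma$ by the inclusion $\GG_3\subset\GG_0$.

For $k=1,2,3$ define a directed graph $\Gamma_k(u)$ with vertex set $P\amalg Q$. The vertices $p\in P$ and $q\in Q$ are joined by an edge if the two coordinates other than $u_k$ vanish at $(p,q)$. The edge is directed as $p\to q$ if $u_k(p,q)>0$, and as $q\to p$ otherwise. The set of directed edges is compact, because $u$ has no zeros.

\begin{lem}\label{split}
Let $u^\theta\in\GG_0$ be a family indexed by a compact manifold $B$, and let $O\subset B$ be open. Suppose that $u^\theta_k$ is split for $\theta\in O$, and that for each $\theta\notin O$ the directed walks in $\Gamma_k(u^\theta)$ have bounded length. Then the $k$-th coordinate alone can be deformed so that it becomes split for all $\theta$. The deformation does not change the graphs $\Gamma_k(u^\theta)$, and it can be taken constant over any given compact subset of $O$.
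\end{lem}

\begin{proof}
Fix $\theta\notin O$, and choose $n$ such that there is no directed walk with $n$ edges. Let $d$ be a metric on $P\amalg Q$. By compactness there is an $\eta>0$ such that any $n$ edges $x_i\to y_i$ satisfy $\sum_{i<n}d(y_i,x_{i+1})\ge\eta$. Define
$$
h(x):=\sup\Big\{\,j-\frac n\eta\Big(d(x,x_1)+\sum_{i<j}d(y_i,x_{i+1})\Big)\Big\},
$$
where the supremum is over all sequences of $j\ge0$ edges $x_i\to y_i$, and the empty sequence contributes $0$. A block of $n$ consecutive edges contributes at most $0$, so $h$ is finite. It is also Lipschitz. Putting an edge $x\to y$ in front of a sequence shows that $h(x)\ge h(y)+1$. After smoothing $h$, we have a smooth split function $h(p)-h(q)$ with the same sign as $u^\theta_k$ on every edge.

By compactness the same function works for all parameters near $\theta$. Over $O$ we use $u^\theta_k$ itself. The sign condition is convex, so these choices can be combined by a partition of unity on $B$. The linear homotopy from $u_k^\theta$ to the result creates no zeros of $u^\theta$.
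\end{proof}

The elements of $\DD:=\GG_2$ will be called {\em diagrams}. A diagram has the form
$$
u(p,q)=\big(c(p)-c(q),\,w(p,q)\big),\qquad c\colon P\amalg Q\to\R^2 .
$$
The edges of $\Gamma_3(u)$ are the crossings of $c(P)$ with $c(Q)$, and they are directed from the strand that $w$ declares to be upper to the lower one. A {\em cycle} of the diagram is a directed closed walk
\begin{equation}\label{cycle}
p_1\to q_1\to p_2\to q_2\to p_1
\end{equation}
in $\Gamma_3(u)$. Its four vertices are necessarily distinct. By compactness, every cycle of a diagram close to $u$ is close to a cycle of $u$. In particular, the set $\Sigma\subset\DD$ of diagrams which have a cycle is closed. It is disjoint from $\GG_3$.

\begin{lem}\label{equiv}
The inclusion $\GG_3\subset\DD-\Sigma$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
By Lemma~\ref{split} it suffices to bound the length of a walk $p_1\to q_1\to p_2\to q_2\to\cdots$ in a diagram without cycles. All its vertices have the same image under $c$, so every $p_i$ is joined to every $q_j$. We claim that $p_i\to q_j$ for $j\ge i$. This follows by induction on $j$, since $p_i\to q_j$ and $q_{j+1}\to p_i$ would give the cycle $p_i\to q_j\to p_{j+1}\to q_{j+1}\to p_i$. Hence
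$$
w(p_i,q_{j-1})>0>w(p_j,q_{j-1})\qquad\text{for } i<j.
$$
Now $w$ is uniformly continuous, and it is bounded away from zero on the edges. So the points $p_i$ have a definite distance from each other, which bounds their number.
\end{proof}

A {\em branch} is a small interval around a vertex of a cycle, or its image. Call $u\in\Sigma$ {\em regular} if it has exactly one cycle, the four branches are immersed by $c$, and at least two of them are transverse. For a diagram near a regular one, these two branches meet in a single point, and there is a cycle if and only if the other two branches pass through that point. Their two offsets from the point define a submersion to $\R^2$ with zero set $\Sigma$. So the regular diagrams are open in $\Sigma$ and form a submanifold of codimension two in $\DD$.

A small normal circle to this submanifold is called a {\em meridian}. By Lemma~\ref{equiv} it defines a conjugacy class in $G$, up to inversion. This class lies in $K$ and is constant along paths of regular diagrams. Call a smooth regular diagram {\em simple} if its four branches are pairwise transverse and no further point of $P\amalg Q$ is mapped by $c$ to their common point.

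\begin{lem}\label{generate}
The homomorphism $\gamma_*\colon G\to H_\ell$ is onto, and $K$ is normally generated by meridians of simple diagrams.
\end{lem}

\begin{proof}
Let $B$ be an interval or a disk, and let $u^\theta\in\GG_0$ be a smooth family over $B$ which lies in $\GG_3$ over an open collar $O$ of $\partial B$. We first deform it into $\GG_1$ and then into $\GG_2$, relative to smaller collars.

So let $k=1$ or $2$, and assume that the family lies in $\GG_{k-1}$. Perturb the two coordinates other than $u_k$ within $\GG_{k-1}$, away from a smaller collar, so that they are generic over $B-O$ in the sense of multijet transversality \cite[Section II.4]{GG}. Consider a connected subgraph of $\Gamma_k(u^\theta)$ with $m$ vertices and $e\ge m-1$ edges. The vanishing of an unrestricted coordinate on these edges imposes $e$ independent conditions. The vanishing of a split coordinate imposes $m-1$ independent conditions. At most one of the two coordinates is required to be split, so there are at least $e+m-1$ conditions on $m+\dim B\le m+2$ variables. It follows that $e\le3$ for $\theta\notin O$.

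A directed walk of length four has four distinct edges, since the graph is bipartite and each edge has only one direction. So there is no such walk, and Lemma~\ref{split} deforms the family into $\GG_k$. We replace $O$ by the smaller collar and continue.

We now have a family of diagrams, and we make the plane curves $c$ generic. For $m$ points to have the same image, $2(m-1)$ conditions on $m+\dim B$ variables must hold. If $B$ is an interval, this gives $m\le3$, so the family misses $\Sigma$. By Lemma~\ref{equiv}, $\gamma_*$ is onto. If $B$ is a disk, then $m\le4$. Quadruple points occur one at a time, at isolated parameters, and their branches are pairwise transverse. So the family meets the closed set $\Sigma$ transversally in finitely many simple diagrams. Its boundary loop is then a product of conjugates of their meridians.
\end{proof}

\section{Weaves}\label{sec:weaves}

We now put the cycles into a normal form. A {\em weave} is a smooth map $F\colon P\amalg Q\to\R^3$ with $F(P)\cap F(Q)=\{0\}$, together with marked points $p_1,p_2\in P$ and $q_1,q_2\in Q$ which are mapped to the origin. We require that the preimage of a small ball around the origin consists of four branches, one at each marked point, which are embedded as follows:
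\begin{itemize}
\item the branches at $p_1$ and $p_2$ run along the $x$--axis, in the positive and the negative direction respectively;
\item the branches at $q_1$ and $q_2$ run along the $y$--axis, in the positive and the negative direction respectively.
\end{itemize}

The diagram of $F$ is obtained from $F(p)-F(q)$ by changing the third coordinate near the four points $(p_i,q_j)$, so that the four edges at the origin form the cycle \eqref{cycle}. We only consider weaves whose diagram has degree $\ell$. Along every other edge the height of $F$ strictly decreases. So there is no other cycle, and the diagram is regular.

Near the origin, move the branch at $p_2$ by $r$ in the $y$--direction and the branch at $q_1$ by $s$ in the $x$--direction. Let $\mu(F)$ be the meridian given by a small counterclockwise circle in the $(r,s)$--plane.

This meridian can be realized inside the small ball. By Lemma~\ref{split} and the proof of Lemma~\ref{equiv}, there is a continuous choice of height functions for the diagrams on the circle. Multiply them by a small bump function which is supported on the four branches and equal to a positive constant near the marked points, and add the result to the height of $F$. We get a loop of link maps with the same projections and the same crossing signs as the diagrams. These link maps differ from $F$ only inside the ball.

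The marked points cut the circles into the arcs
$$
P^1=[p_1,p_2],\quad P^2=[p_2,p_1],\quad Q^1=[q_1,q_2],\quad Q^2=[q_2,q_1],
$$
whose images are closed curves. Let $n_{ij}$ be the linking number of $F(P^i)$ with a copy of $F(Q^j)$ that is lifted slightly in the $z$--direction. We call $(n_{ij})$ the {\em matrix} of $F$. The sum of its entries differs from $\ell$ by a universal constant. Every integer matrix with this sum occurs, since $n_{ij}$ changes by $\pm1$ when a finger of $P^i$ is pushed through $Q^j$.

\begin{lem}\label{normal}
The meridian of a simple diagram equals $\mu(F)^{\pm1}$ for some weave $F$. The conjugacy class $\mu(F)$ depends only on the matrix of $F$.
\end{lem}

\begin{proof}
Place the quadruple point of the simple diagram at the origin of the plane. Choose the branches so small that $w$ has constant sign on the product of any $P$--branch with any $Q$--branch. Rotate and straighten the branches near the origin, one at a time in the order $p_1,q_1,p_2,q_2$, until they lie on the axes as required for a weave. Each step takes place in a small disk which meets only the four branches. It keeps the branch immersed at its marked point, and no other point of the branch passes through the origin. The function $w$ is not changed.

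Because the signs are constant, a cycle over a point of the disk has to use all four branches. In each step there are two stationary transverse branches, namely those at $p_2,q_2$ in the first two steps and those at $p_1,q_1$ in the last two. If the disk is small enough, they meet in it only at the origin. So no new cycle appears, and we have a path of regular diagrams.

In the final diagram, reverse the two edges $p_1\to q_1$ and $p_2\to q_2$. This removes the only cycle, so the result is realized by a height function. Cut this function off so that it vanishes near the marked points, which affects only the four edges at the origin. We obtain a weave $F$ whose diagram has the same plane curves and the same edge directions as our final diagram. The two are joined by a linear path of regular diagrams. This proves the first claim.

Now let two weaves have the same matrix. After a reparametrization and a small perturbation, they agree on the preimage of a ball $B'$ around the origin, and outside $B'$ they are embedded tangles of four arcs in the ball $S^3-\operatorname{int}B'$. In a generic homotopy between these tangles, the algebraic number of crossings of $P^i$ with $Q^j$ is the difference of the entries $n_{ij}$, which is zero. So Lemma~\ref{tangles} applies, and the homotopy it provides misses $\infty$ by general position. This is a path of weaves, along which $\mu$ is constant.
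\end{proof}

\begin{lem}\label{central}
The subgroup $K$ is central in $G$.
\end{lem}

\begin{proof}
Take an embedded link $L$ as base point. Let $\kappa$ be a shortest segment from $L(P)$ to $L(Q)$, with end points $L(p_0)$ and $L(q_0)$. Let $D$ be a thin ball neighborhood of $\kappa$ which meets each component in one arc. We may assume that the origin lies in the interior of $D$.

Every matrix with the right sum is realized by a weave $F$ obtained by changing $L$ inside $D$. Then $\mu(F)$ is represented by a loop which moves only inside $D$. Its base point has linking number $\ell$, so by Lemma~\ref{tangles} it can be joined to $L$ inside $D$. By Lemmas~\ref{generate} and~\ref{normal}, $K$ is therefore normally generated by loops supported in $D$. It remains to show that these commute with an arbitrary loop $L_\tau$.

Evaluation at $(p_0,q_0)$ maps $\LL_\ell(\R^3)$ to the space of pairs of distinct points in $\R^3$. It is a fiber bundle, since it is equivariant under the orientation preserving similarities, which act transitively on the base. The base is simply connected. So we may assume that $L_\tau(p_0)$ and $L_\tau(q_0)$ are constant. By linear interpolation we may then assume that $L_\tau=L$ on small intervals around $p_0$ and $q_0$.

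By general position, the rest of $L_\tau$ meets $\kappa$ at finitely many times $\tau$, each time in a single interior point of $\kappa$, and transversally as a map of $(\tau,\text{point})$. Suppose that such an intersection belongs to $P$. At nearby times, $Q$ misses the part of $\kappa$ between this intersection and $L(p_0)$. So we can remove the intersection by pushing it along $\kappa$ and off the end $L(p_0)$. This is a homotopy through loops of link maps. Intersections belonging to $Q$ are pushed off the other end.

After this, the moving part of $L_\tau$ misses a thinner neighborhood $D'\subset D$ of $\kappa$. Hence $L_\tau$ commutes with all loops supported in $D'$. Finally, every loop supported in $D$ is homotopic to one supported in $D'$. To see this, shrink $D$ into $D'$ by an ambient isotopy which preserves the image of $L$, and reparametrize the circles so that the base point stays fixed.
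\end{proof}

\section{The kernel of the Gauss map}\label{sec:kernel}

From now on we write $K$ additively. By Lemma~\ref{central} the meridians $\mu(F)$ are well defined elements of $K$, and they generate $K$.

\begin{lem}\label{value}
There are integers $a_0,b_0$ and a sign, all independent of $F$, such that
$$
\sigma(\mu(F))=\pm(\delta_a,-\delta_b),\qquad
a:=n_{11}+n_{12}+a_0,\quad b:=n_{11}+n_{21}+b_0 .
$$
\end{lem}

\begin{proof}
Turn the branches at $p_2$ and $q_2$ slightly about the $z$--axis, in the same way for all $F$, so that the four branches become pairwise transverse. Perturb the rest of $F$ so that the origin is the only singular point. The diagram stays regular, so the meridian is unchanged. We can now represent it by moving the branches at $q_1$ and $q_2$ sideways by $s_1$ and $s_2$, where $(s_1,s_2)$ runs through a small circle. Heights are chosen inside a small ball as in Section~\ref{sec:weaves}.

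The projection of $P$ does not move, so the only possible double point of $P$ is the pair $(p_1,p_2)$. When $s_1=0$, the edges $p_1\to q_1\to p_2$ force $p_1$ to lie above $p_2$. When $s_2=0$, the edges $p_2\to q_2\to p_1$ force the opposite. So each of the four open quadrants contains algebraically one crossing change of $P$, and the signs alternate.

At such a crossing change we compute the linking number of the lobe $P^1$ with $Q$ by comparison with the lifted copy of $Q$, for which it equals $k:=n_{11}+n_{12}$. Only two crossings differ, namely those where the branch at $q_j$ passes under the branch at $p_j$, for $j=1,2$. The lobe contains one half of each $P$--branch. So the $j$-th of these crossings lies on the lobe for exactly one sign of $s_j$, and then it contributes some $e_j=\pm1$. Therefore
$$
\sigma_P(\mu(F))=\pm\big([k]-[k+e_1]-[k+e_2]+[k+e_1+e_2]\big)=\pm\delta_{k+(e_1+e_2)/2}.
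$$
All the signs here are determined by the picture near the origin.

Exchanging the roles of $P$ and $Q$ gives $\sigma_Q(\mu(F))=\pm\delta_b$. The two signs are opposite, because $\sigma$ takes values in $\Lambda_\ell$ and $\lambda(\delta_a)=\lambda(\delta_b)=-2$.
\end{proof}

Reversing the orientation of all $\mu(F)$ if necessary, we assume that the sign in Lemma~\ref{value} is positive. The triple $(a,b,n)$ with $n:=n_{11}$ determines the matrix of $F$, and it takes all values in $\Z^3$. So we may write $\mu(F)=\mu(a,b,n)$.

\begin{lem}[Exchange]\label{exchange}
The element $\mu(a,b,n)=:\mu(a,b)$ does not depend on $n$, and the difference $\mu(a+1,b)-\mu(a,b)$ does not depend on $b$.
\end{lem}

\begin{proof}
Consider a map like a weave, but with a fifth marked point $q_3$ in the interior of $[q_1,q_2]$, whose branch also runs along the $y$--axis in the positive direction. Form a diagram of degree $\ell$ as before, with the additional edges $p_1\to q_3\to p_2$. It has exactly two cycles, one through $q_1$ and $q_2$, and one through $q_3$ and $q_2$.

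Let $X$ be the $2\x3$ matrix of linking numbers of $P^1,P^2$ with the lifted curves $[q_1,q_3]$, $[q_3,q_2]$, $[q_2,q_1]$. Its entries are arbitrary, except that their sum is prescribed. If $X_1,X_2,X_3$ are its columns, put
$$
X':=(X_1+X_2,\ X_3),\qquad X'':=(X_2,\ X_1+X_3).
$$
Then $(X',X'')$ can be any pair of $2\x2$ matrices with equal row sums and the prescribed total.

Move the branch at $p_2$ by $r$ in the $y$--direction, and the branches at $q_1$ and $q_3$ by $s_1$ and $s_3$ in the $x$--direction. This gives a small $3$--ball of diagrams, which meets $\Sigma$ in the two lines $\{r=s_1=0\}$ and $\{r=s_3=0\}$. Let $\mu_1^\pm$ be the meridian of the first line at a point with $\pm s_3>0$, oriented by $(r,s_1)$. Let $\mu_3^\pm$ be the meridian of the second line at a point with $\pm s_1>0$, oriented by $(r,s_3)$.

The complement of the two lines is homotopy equivalent to a graph. It has two vertices, for $r<0$ and $r>0$, and four edges $f_{\pm\pm}$, one through each quadrant of the $(s_1,s_3)$--plane. Direct these edges towards $r>0$. In the homology of the graph,
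$$
\mu_1^\pm=f_{-\pm}-f_{+\pm},\qquad \mu_3^\pm=f_{\pm-}-f_{\pm+}.
$$
Every loop in the complement of the lines contracts in $\DD$, so it lies in the central subgroup $K$. We conclude that
\begin{equation}\label{four}
\mu_1^+-\mu_1^-=\mu_3^+-\mu_3^-\quad\text{in } K .
\end{equation}

It remains to identify these meridians. On the first line, the branch at $q_3$ crosses the $x$--axis at $x=s_3\ne0$, below the branch at $p_1$ and above the branch at $p_2$. We realize this by raising and lowering the two $P$--branches slightly near that point. The result is a weave with marked points $q_1,q_2$ on $Q$. Compared with the lifted five branch picture, one crossing has changed, namely that of the branches at $q_3$ and $p_1$. It contributes a fixed sign $e$. It lies on $P^1$ if $s_3>0$ and on $P^2$ if $s_3<0$, and it lies on $[q_1,q_2]$ in both cases. Writing $E_{ij}$ for the matrix units, the weaves for $\mu_1^+$ and $\mu_1^-$ thus have the matrices
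$$
X'+eE_{11}\quad\text{and}\quad X'+eE_{21}.
$$
On the second line the marked points are $q_3,q_2$, and the extra branch, the one at $q_1$, lies on the second arc $[q_2,q_3]$. So the weaves for $\mu_3^+$ and $\mu_3^-$ have the matrices
$$
X''+eE_{12}\quad\text{and}\quad X''+eE_{22}.
$$
For either value of $e$, equation \eqref{four} now reads
$$
\mu(a+1,b,n+1)-\mu(a,b,n)=\mu(a+1,b',n')-\mu(a,b',n'),
$$
where $a,b,n,b',n'$ are arbitrary integers. Taking $(b',n')=(b,n)$ proves the first claim, and then the same equation proves the second.
\end{proof}

\begin{lem}[Symmetry]\label{symmetry}
We have $\mu(a,b)=\mu(a,\ell-b)=\mu(\ell-a,b)$.
\end{lem}

\begin{proof}
Let $\rho$ be the rotation by $\pi$ about the $x$--axis. It acts on the pair $(\DD,\Sigma)$ and reverses all edges. On $\GG_3$ it is homotopic to the identity, so it fixes the elements of $K$.

If $F$ is a weave, then so is $\rho F$, after exchanging the names $q_1$ and $q_2$. With these names, the reversed cycle is again \eqref{cycle}, so $\rho$ takes the diagram of $F$ to that of $\rho F$. Hence $\mu(\rho F)=\pm\mu(F)$.

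To get the matrix of $\rho F$ from that of $F$, one exchanges the columns and lowers $Q$ instead of lifting it. The second operation adds a matrix which does not depend on $F$. So there are constants $C$ and $C'$ with
$$
\mu(a+C,\,C'-b)=\pm\mu(a,b)\qquad\text{for all } a,b.
$$
Apply $\sigma$. The sign is positive because $\lambda(\delta_a)=-2$ for all $a$. Thus $\delta_{a+C}=\delta_a$ and $\delta_{C'-b}=\delta_b$ for all $a,b$. By Lemma~\ref{basis} this forces $C=0$ and $C'=\ell$.

The rotation by $\pi$ about the $y$--axis, together with the exchange of $p_1$ and $p_2$, gives the other equation in the same way.
\end{proof}

\begin{thm}\label{kernel}
The invariant $\sigma$ maps $K$ isomorphically onto
$$
\Lambda_\ell^{\rm ev}:=\{(x,y)\in\Lambda_\ell\mid\lambda(x)\text{ is even}\}.
$$
\end{thm}

\begin{proof}
Let $k$ be the least integer $\ge\ell/2$. By Lemma~\ref{exchange},
$$
\mu(a,b)=\mu(a,k)+\mu(k,b)-\mu(k,k).
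$$
By Lemma~\ref{symmetry}, $K$ is therefore generated by the elements $\mu(a,k)$ with $a\ge k$ and $\mu(k,b)-\mu(k,k)$ with $b>k$. By Lemma~\ref{value} their images are
$$
(\delta_a,-\delta_k)\qquad\text{and}\qquad(0,\ \delta_k-\delta_b).
$$
By Lemma~\ref{basis} these form a basis of $\Lambda_\ell^{\rm ev}$.
\end{proof}

\section{Loops in $\R^3$ and in $S^3$}\label{sec:proofs}

Write $S^3=\R^3\cup\{\infty\}$. The smooth link maps for which $P$ passes through $\infty$ exactly once, and with nonzero velocity, form a submanifold of codimension two in the space of smooth link maps in $\LL_\ell(S^3)$.

This submanifold is connected. Indeed, perturb two of its points to embeddings and join them by a generic link homotopy $L_\tau$. Choose a path $p_\tau\in P$ which joins the two preimages of $\infty$ and avoids the double points. Then move $L_\tau(p_\tau)$ to $\infty$ by a path in $SO(4)$. This path can be taken to begin and end at the identity, since the stabilizer of $\infty$ is connected.

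Let $s_P\in G$ be a meridian of this submanifold, and define $s_Q$ in the same way. By general position, the map $G\to\pi_1\LL_\ell(S^3)$ is onto and its kernel is normally generated by $s_P$ and $s_Q$. In particular $\sigma(s_P)=\sigma(s_Q)=0$.

\begin{proof}[Proof of Theorem~\ref{space}]
By Theorem~\ref{kernel}, the homomorphism $(\gamma_*,\sigma)$ is injective on $G$. In particular, $\gamma_*$ embeds $\Ker\sigma$ in $H_\ell$.

The loop $s_P$ bounds a disk of link maps in $S^3$ in which only a small arc of $P$ moves. The corresponding map $D^2\x P\to S^3$ meets $\infty$ once, transversally, and misses $Q$. So the Gauss map of $s_P$ has degree $\pm1$ on $S^1\x P\x\{q\}$. It has degree $0$ on $S^1\x\{p\}\x Q$, as one sees by taking $p$ outside the moving arc. The same holds for $s_Q$ with the roles exchanged. So $\gamma_*s_P$ and $\gamma_*s_Q$ map to a basis of $\Z^2$ in \eqref{heis}.

Let $N\subset\Ker\sigma$ be the subgroup generated by $s_P$ and $s_Q$. It follows from \eqref{heis} that $\gamma_*N$ is isomorphic to $N_\ell$, has index two in $H_\ell$, and meets $\langle t\rangle$ in $\langle t^2\rangle$. Since $\gamma_*$ is onto,
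$$
H_\ell/\gamma_*(\Ker\sigma)\cong G/(K\cdot\Ker\sigma)\cong\sigma(G)/\Lambda_\ell^{\rm ev}.
$$

If $\ell$ is odd, then $\Lambda_\ell^{\rm ev}=\Lambda_\ell$ by Lemma~\ref{basis}. So $\sigma$ is onto and
$$
\Ker\sigma\cong H_\ell=\gamma_*N\x\langle t^\ell\rangle\cong N_\ell\x\Z/2 .
$$
If $\ell$ is even, then $\lambda[1]$ is odd. By \eqref{whitehead}, $\sigma(\omega)$ represents the only nontrivial coset of $\Lambda_\ell^{\rm ev}$ in $\Lambda_\ell$. So $\sigma$ is onto and $\gamma_*(\Ker\sigma)$ has index two in $H_\ell$, which means that $\Ker\sigma=N$.

In both cases, the subgroup $Z:=\gamma_*^{-1}\langle t\rangle$ is central in $G$, because $(\gamma_*,\sigma)$ is injective. We have $G=Z\cdot N$, so $\sigma$ maps $Z$ onto the free abelian group $\Lambda_\ell$. A splitting of this map gives $G\cong\Ker\sigma\x\Lambda_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
The subgroup $N$ is normal in the direct factor $\Ker\sigma$, and hence in $G$. So
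$$
\pi_1\LL_\ell(S^3)=G/N\cong(\Ker\sigma/N)\x\Lambda_\ell .
$$
The first factor is trivial for even $\ell$. For odd $\ell$ it has order two, and it is generated by the element of $\Ker\sigma$ with Gauss image $t^\ell$.

It remains to recognize this element. The full rotation $R_\tau$ of an embedded link about the $z$--axis has $\sigma=0$, and its Gauss image is the loop $R_\tau\circ\gamma(L)$. Deform $\gamma(L)$ so that it factors through an element of $\Omega^2_\ell S^2$, based at the north pole. Composition with $R_\tau$ respects the loop sum in $\Omega^2S^2$. Applied to the identity map, it gives a generator of $\pi_1(\Omega^2_1S^2)$, since the $J$--homomorphism $\pi_1SO(2)\to\pi_3(S^2)$ is an isomorphism. So the Gauss image of the rotation is $t^{\pm\ell}=t^\ell$.
\end{proof}

\begin{rem}
Since $\pi_1\LL_\ell(S^3)$ is abelian, Theorem~\ref{sphere} also classifies free loops. These are the link maps of two tori $(P\amalg Q)\x S^1\to S^3\x S^1$ which preserve the circle coordinate, up to homotopies of the same kind.
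\end{rem}

\begin{rem}
The number of components enters in Section~\ref{sec:diagrams}. With two components the graphs $\Gamma_k(u)$ are bipartite, so the shortest directed cycles have length four and $\Sigma$ has codimension two. With three components there are directed triangles, and these already occur in one-parameter families of diagrams. We do not determine the fundamental group in that case.
\end{rem}

\end{document}
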